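# Description Logic TBoxes: Undecidability of Optimal Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optimal $\mathcal{EL}$-approximation of a TBox $\mathcal T$ is a finite $\mathcal{EL}$-TBox that has exactly the $\mathcal{EL}$-consequences of $\mathcal T$. We prove that it is undecidable whether an $\mathcal{ALC}$-TBox has such an approximation, and whether a given $\mathcal{EL}$-TBox is one. Both results hold with and without auxiliary symbols. They contrast with the decidability of equivalent $\mathcal{ALC}$-to-$\mathcal{EL}$ rewritability. The same construction shows that it is undecidable whether adding axioms with disjunction to a fixed $\mathcal{EL}$-TBox yields new $\mathcal{EL}$-consequences in its signature.

## 1 Introduction

An ontology written in one description logic (DL) is often needed in a weaker one that admits efficient reasoning. The standard instance is the passage from the basic Boolean DL $\mathcal{ALC}$ to $\mathcal{EL}$, on which the OWL 2 EL profile is built. Lutz, Piro and Wolter [2011] investigated the case in which nothing is lost. They characterized the expressive power of $\mathcal{EL}$-TBoxes and showed that one can decide whether an $\mathcal{ALC}$-TBox is equivalent to an $\mathcal{EL}$-TBox. They presented such rewritings as the ideal outcome of a more general task, *TBox approximation*, which they named as a main prospective application.

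When no equivalent $\mathcal{EL}$-TBox exists, the best one can hope for is an $\mathcal{EL}$-TBox that keeps all $\mathcal{EL}$-consequences and adds none. This is the DL version of the least Horn upper bound of Selman and Kautz [1996]. It need not be finite, and two questions arise. Can one decide whether a finite optimal approximation exists? Can one decide whether a proposed approximation, for example one computed by the method of Ren et al. [2010], is optimal? Lutz, Seylan and Wolter [2012] decided existence for a syntactically restricted class of TBoxes with disjunction. Bötcher et al. [2019] and Haga et al. [2020] constructed infinite approximations and identified cases in which finite ones exist. The latter paper leaves both questions open. The aim of this paper is to answer them for $\mathcal{ALC}$, and thus for every DL that contains it. Both problems are undecidable.

We state the results in Section 3. Section 4 links the new $\mathcal{EL}$-consequences of certain TBoxes to trees in which no branch is made redundant by a sibling. Section 5 uses such trees to simulate counter machines, and Section 6 completes the proof.

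The closest undecidability results are those of Botoeva et al. [2019] on inseparability of $\mathcal{ALC}$-TBoxes by conjunctive queries over ABoxes. They concern a richer language of consequences than $\mathcal{EL}$-inclusions, and our reduction is different. We do share with them the device of hiding concept names behind compound $\mathcal{ALC}$-concepts, which is taken from [Lutz and Wolter, 2017]. Approximation is decidable for some other targets, such as DL-Lite [Botoeva et al., 2010] and modal logics obtained by removing counting [Kuijer et al., 2025].

The longer proofs are given in the appendix.

## 2 Preliminaries

$\mathcal{EL}$-concepts are formed from concept names, $\top$ and $\bot$ using $C\sqcap D$ and $\exists s.C$. The DL $\mathcal{ELU}$ adds $C\sqcup D$, and $\mathcal{ALC}$ further adds $\neg C$ and $\forall s.C$. A *TBox* is a finite set of concept inclusions (CIs) $C\sqsubseteq D$, with the usual semantics. A *signature* is a set of concept and role names, and $\mathsf{sig}(\mathcal T)$ is the signature of $\mathcal T$. All results remain true if $\bot$ is omitted from $\mathcal{EL}$.

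Fix a role name $r$. We regard a $\bot$-free $\mathcal{EL}$-concept $E$ as a set of conjuncts, each a concept name or an existential restriction. The *letters* of $E$ are the concept names among these conjuncts. A concept $K$ is a *branch* of $E$ if $\exists r.K$ is among them.

If $C$ is an $\mathcal{EL}$-concept that is satisfiable w.r.t. an $\mathcal{EL}$-TBox $\mathcal O$, then $\mathcal O$ has a countable tree-shaped *canonical model* whose root satisfies exactly the $\mathcal{EL}$-concepts $D$ with $\mathcal O\models C\sqsubseteq D$. Its construction gives the following standard fact; see [Lutz and Wolter, 2010].

**Lemma 1.** *Let $\mathcal O$ be an $\mathcal{EL}$-TBox and $C,D$ be $\mathcal{EL}$-concepts, with $C$ satisfiable w.r.t. $\mathcal O$. If $\mathcal O\models C\sqsubseteq\exists r.D$, then one of the following holds:*

1. *$\mathcal O\models K\sqsubseteq D$ for a branch $K$ of $C$;*
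2. *$\mathcal O\models C\sqsubseteq\exists r.H$ and $\mathcal O\models H\sqsubseteq D$ for a subconcept $H$ of $\mathcal O$.*

A *two-counter machine* $\mathfrak M$ has finitely many states, including an initial state and a different halting state, and finitely many transitions between states. For each counter, a transition has a test ($=0$ or $>0$) and an update $\delta\in\{-1,0,1\}$, where $\delta\ge0$ if the test is $=0$. The machine *halts* if some run leads from the initial state, with both counters zero, to the halting state. Halting is $\Sigma^0_1$-complete [Minsky, 1967].

## 3 Approximating TBoxes

**Definition 2.** Let $\mathcal T$ be a TBox and $\Sigma$ a signature. An $\mathcal{EL}$-TBox $\mathcal O$ is a *$\Sigma$-approximation* of $\mathcal T$ if $\mathcal O$ and $\mathcal T$ entail the same $\mathcal{EL}$-CIs over $\Sigma$. We call $\mathcal O$

- an *optimal approximation* if this holds with $\Sigma$ the set of all symbols;
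- a *projective approximation* if it holds with $\Sigma=\mathsf{sig}(\mathcal T)$;
- a *non-projective approximation* if it is a projective approximation and $\mathsf{sig}(\mathcal O)\subseteq\mathsf{sig}(\mathcal T)$.

An optimal approximation is a logically strongest $\mathcal{EL}$-TBox entailed by $\mathcal T$. The other two notions are those of Haga et al. [2020].

**Example 3.** The TBox $\{A\sqsubseteq B_1\sqcup B_2\}$ is not equivalent to an $\mathcal{EL}$-TBox, but the empty TBox is an optimal approximation of it. The TBox $\{A\sqsubseteq\forall r.B\}$ entails $A\sqcap\exists r.E\sqsubseteq\exists r.(E\sqcap B)$ for every $E$ and has no finite approximation [Haga et al., 2020].

A single reduction covers all three notions.

**Theorem 4.** *From a two-counter machine $\mathfrak M$ one can compute an $\mathcal{ALC}$-TBox $\mathcal T$ and an $\mathcal{EL}$-TBox $\mathcal T_0\subseteq\mathcal T$ such that:*

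1. *if $\mathfrak M$ does not halt, then $\mathcal T_0$ is an optimal approximation of $\mathcal T$;*
2. *if $\mathfrak M$ halts, then $\mathcal T$ has no $\mathsf{sig}(\mathcal T_0)$-approximation.*

In Point 1, $\mathcal T_0$ is an approximation in each sense of Definition 2. Point 2 excludes approximations in each sense. Moreover, a wrong candidate is refuted by a single CI, and entailment in $\mathcal{ALC}$ is decidable. We thus obtain our main result.

**Theorem 5.** *For optimal, projective and non-projective approximations alike:*

1. *it is undecidable, in fact $\Pi^0_1$-hard, whether an $\mathcal{ALC}$-TBox has an approximation;*
2. *it is $\Pi^0_1$-complete whether a given $\mathcal{EL}$-TBox is an approximation of a given $\mathcal{ALC}$-TBox.*

In particular, the $\mathcal{ALC}$-TBoxes that have an approximation cannot be effectively enumerated. There is also no computable role depth up to which it suffices to compare a TBox with a candidate.

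If some symbols may be excluded from the consequences, then disjunction is the only non-$\mathcal{EL}$ constructor we need.

**Theorem 6.** *There is a fixed $\mathcal{EL}$-TBox $\mathcal T_0$, with signature $\Sigma_0$, such that the following questions about an $\mathcal{ELU}$-TBox $\mathcal T\supseteq\mathcal T_0$ are undecidable:*

1. *Is $\mathcal T$ an $\mathcal{EL}$-conservative extension of $\mathcal T_0$, that is, do they entail the same $\mathcal{EL}$-CIs over $\Sigma_0$?*
2. *Does $\mathcal T$ have a uniform $\mathcal{EL}$-interpolant for $\Sigma_0$, that is, a $\Sigma_0$-approximation formulated in $\Sigma_0$?*

These questions are decidable when TBoxes and consequences are both in $\mathcal{EL}$ [Lutz and Wolter, 2010; Lutz et al., 2012], and when both are in $\mathcal{ALC}$ [Ghilardi et al., 2006; Lutz and Wolter, 2011].

## 4 Characterizing New Consequences

We first define $\mathcal T_0$. There are four *tracks* $t$: an upper and a lower one for each counter. A *kind* is a pair $k=(t,p)$ of a track and a *parity* $p\in\{0,1\}$. The set $\Lambda$ consists of the following concept names:

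- two *tags* $N_k$ and $M_k$ for each kind $k$;
- a name $R_t$ for each track $t$;
- the names $A_0,A_1,B_0,B_1,G,S,Z,V$.

The names other than $A_0,A_1,V$ and the $R_t$ are *primitive*. For a set $\Theta$ of primitive names, $U_\Theta$ is the conjunction of all names in $\Lambda\setminus\Theta$. We write $U$ for $U_\emptyset$, $U_P$ for $U_{\{P\}}$, and $U_k$ for $U_{\{N_k,M_k\}}$. We also put
$$\widehat N_k=N_k\sqcap G,\qquad \widehat M_k=M_k\sqcap B_0\sqcap B_1 .$$

Let $\Upsilon$ be a finite set of role names other than $r$. It plays no part before Section 6. The TBox $\mathcal T_0$ consists of the following CIs, for all kinds $k=(t,p)$, all $\varepsilon\in\{0,1\}$ and all $u\in\Upsilon$:

$$
\begin{aligned}
V&\sqsubseteq\exists r.U,\qquad \top\sqsubseteq\exists u.U &&(1)\\
N_k&\sqsubseteq R_t\sqcap\exists r.U_k &&(2)\\
M_k&\sqsubseteq R_t\sqcap A_0\sqcap A_1\sqcap\exists r.U_k &&(3)\\
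N_k\sqcap\exists r.N_k&\sqsubseteq A_0\sqcap A_1 &&(4)\\
N_k\sqcap G&\sqsubseteq\exists r.\widehat N_k &&(5)\\
M_k\sqcap B_\varepsilon&\sqsubseteq\exists r.\widehat M_k &&(6)
\end{aligned}
$$

We say that $F$ *covers* $E$ if $\mathcal T_0\models F\sqsubseteq E$. A concept is *plain* if it is a $\bot$-free $\mathcal{EL}$-concept over $\Lambda\cup\{r\}$. A plain concept *generates*

- $U$ if it has the letter $V$;
- $U_k$ if it has a letter $N_k$ or $M_k$;
- $\widehat N_k$ if it has the letters $N_k$ and $G$;
- $\widehat M_k$ if it has the letter $M_k$ and one of $B_0,B_1$.

Let $\mathcal I_E$ be the canonical model of $E$ w.r.t. $\mathcal T_0$. For plain $E$, the $r$-successors of its root are the roots of the models $\mathcal I_K$, where $K$ is a branch of $E$ or is generated by $E$. The root satisfies the letters of $E$ and the names that (2)–(4) add, none of which is primitive. Since $U$ covers every plain concept, we have

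> **(U)** $U_\Theta$ covers a plain concept $E$ iff $E$ has no letter in $\Theta$.

We now add disjunctions to $\mathcal T_0$.

**Example 7.** Add $\top\sqsubseteq\exists r.X\sqcup F$ and $\exists r.F\sqsubseteq\exists r.Y$, where $F$ is a fresh name. Suppose that $X$ covers $K$ and $Y$ covers $E\sqcap\exists r.K$. Then a case distinction yields $\exists r.E\sqsubseteq\exists r.(E\sqcap\exists r.K)$. This consequence is new only if no branch of $E$ covers $K$.

To impose such a condition at every node of a tree, we use grammars. A *grammar* $\mathcal G$ is a finite set of rules $q\to(X,L,q_1,\dots,q_m)$ with $m\ge0$. Here $q$ and the $q_i$ are symbols, $X$ is a plain concept called the *shape*, and $L$ is a set of primitive names. One symbol is the start symbol, and it occurs on no right-hand side.

A *rule tree* is a finite tree whose nodes are labeled with rules, such that the children of a node carry rules for its symbols $q_1,\dots,q_m$. We write $q_v,X_v,L_v$ for the symbol, shape and set at node $v$. A *derivation* is a rule tree whose root has the start symbol.

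Take a fresh concept name $F_q$ for each non-start symbol $q$. The *body* of a rule is
$$A_0\sqcap A_1\sqcap\mathop{\sqcap}_{P\in L}\exists r.U_P\sqcap\mathop{\sqcap}_{1\le i\le m}\exists r.F_{q_i}.$$
The $\mathcal{ELU}$-TBox $\mathcal T_{\mathcal G}$ extends $\mathcal T_0$ with one CI for each rule:
$$
\text{body}\sqsubseteq\exists r.X\sqcup F_q\quad(q\text{ not the start symbol}),\qquad
Z\sqcap\text{body}\sqsubseteq\exists r.X\quad(q\text{ the start symbol}).
$$

A *match* of a rule tree in an interpretation maps each node $v$ to an element $x_v$ such that children go to $r$-successors and $x_v$ satisfies
$$A_0\sqcap A_1\sqcap\mathop{\sqcap}_{P\in L_v}\exists r.U_P\sqcap\neg\exists r.X_v .$$

**Lemma 8.** *A model of $\mathcal T_0$ in which no derivation has a match with the root in $Z$ becomes a model of $\mathcal T_{\mathcal G}$ under a suitable interpretation of the $F_q$.*

*Proof.* Put $x$ into $F_q$ iff some rule tree with root symbol $q$ has a match with root $x$. ∎

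A *realization* of a derivation assigns a plain concept $E_v$ to each node $v$ such that:

- **(R1)** $E_w$ is a branch of $E_v$ for every child $w$ of $v$;
- **(R2)** $X_v$ covers $E_v$, and every name in $L_v$ is a letter of $E_v$.

The concept $E_v$ may have further branches. The realization is *weakly reduced* if it satisfies (R3), and *reduced* if it satisfies (R4), for all $v$ and all children $w$ of $v$:

- **(R3)** if a branch $K$ of $E_v$ is not covered by $X_w$, then $K$ does not cover $E_w$;
- **(R4)** $E_w$ is covered by no other branch of $E_v$ and by no concept generated by $E_v$.

Given a realization, let $E_v^{-w}$ be $E_v$ without the conjunct $\exists r.E_w$, and define
$$C_v=A_0\sqcap A_1\sqcap\mathop{\sqcap}_{P\in L_v}\exists r.U_P\sqcap\mathop{\sqcap}_{w\text{ child of }v}\exists r.\,(E_v^{-w}\sqcap C_w).$$
This recursion resembles the construction of the upper neighbors of an $\mathcal{EL}$-concept [Kriegel, 2018].

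**Theorem 9.** *Let $\mathcal G$ be a grammar.*

1. *If $\mathcal T_{\mathcal G}$ entails an $\mathcal{EL}$-CI that contains no $F_q$ and is not entailed by $\mathcal T_0$, then some derivation has a weakly reduced realization.*
2. *For a reduced realization of a derivation with root $v_0$, we have $\mathcal T_{\mathcal G}\models Z\sqcap C_{v_0}\sqsubseteq\exists r.E_{v_0}$. Moreover, for every node $v$, no branch of $C_v$ covers $E_v$.*

## 5 Encoding Counter Machines

We would like to store counter values as lengths of paths and compare them using (R3). The difficulty is that a concept can avoid being covered by a sibling simply by acquiring an extra branch. The TBox $\mathcal T_0$ is designed so that any such extra branch is itself an obstacle, one level further down. The obstacle is passed along a path, and so measures its length.

For a tag $Y$ and a concept $P$, let
$$\pi(Y,0,P)=Y\sqcap P,\qquad \pi(Y,h+1,P)=Y\sqcap\exists r.\pi(Y,h,P).$$
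A plain concept is

- an *$N_k$-demand of length $h$* if it covers $\pi(N_k,h,A_0\sqcap A_1)$;
- an *$M_k$-demand of length $h$* if it covers $\pi(M_k,h,B_0)$ or $\pi(M_k,h,B_1)$.

Every $Y$-demand has the letter $Y$, because tags are primitive. Every demand with a tag of track $t$ covers $R_t\sqcap A_0\sqcap A_1$. A plain concept *admits* a tag $Y$ of kind $k$ if each of its branches is covered by $U_k$ or by $\widehat Y$.

**Lemma 10.** *Let $E$ admit the tag $Y$. Let $F$ be a $Y$-demand of length $h$ that covers each letter of $E$ but does not cover $E$. Then:*

1. *$E$ has a branch with the letter $Y$;*
2. *if $h\ge1$, then $E$ has a branch that is a $Y$-demand of length $h-1$;*
3. *if $Y$ is an $M$-tag, then $h\ge1$.*

Let $\mathfrak M$ be a two-counter machine. For $k=(t,p)$ put
$$
(\mathsf{near}(k),\mathsf{far}(k))=\begin{cases}(M_k,N_k)&\text{if $t$ is an upper track,}\\ (N_k,M_k)&\text{if $t$ is a lower track.}\end{cases}
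$$
Let $\mathsf{Tags}(t)$ be the set of tags of track $t$, and $\mathsf{Tags}(p)$ the set of tags of parity $p$.

We define a grammar $\mathcal G_{\mathfrak M}$ by describing its derivations. A derivation has a *spine* $s_0,\dots,s_e$, which is a path from the root to a leaf, with $e\ge1$. The spine records a sequence of transitions, numbered $0,\dots,e-1$, that leads from the initial to the halting state when the counters are ignored. For $n<e$ and each track $t$, two further paths start at children of $s_n$: a *reader* and a *source*. There are no other nodes. Below, $p=n\bmod2$, and $\delta$ is the update that transition $n$ applies to the counter of $t$.

**Spine.** For $n\le e$, the node $s_n$ has $L=\emptyset$ and shape
$$X^{\mathrm{sp}}_p=S\sqcap\exists r.U_{\mathsf{Tags}(1-p)}\sqcap\mathop{\sqcap}_{t}\exists r.\widehat{\mathsf{far}(t,1-p)}.$$

**Readers.** A reader has nodes $v_0,\dots,v_\ell$ with $L=\emptyset$. We call $\ell\ge1$ its *length*. One of $\mathsf{near}(t,p)$ and $\mathsf{far}(t,1-p)$ is an $N$-tag $N$, and the other is an $M$-tag $M$. These are the *tags of the reader*. The last node has shape
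$$R_t\sqcap A_0\sqcap A_1\sqcap\exists r.U_{\mathsf{Tags}(t)}\sqcap\exists r.\widehat M ,$$
and the shape of the other nodes has the additional conjunct $\exists r.\widehat N$. Lengths are restricted as follows:

- at $s_0$, the readers of the lower tracks have length $1$;
- if transition $n$ tests a counter for $=0$, the reader of its upper track has length $1$;
- if transition $n$ tests a counter for $>0$, the reader of its lower track has length at least $2$.

**Sources.** A source has two parameters $i\le j$, which satisfy
$$
\begin{aligned}
&i\ge1\ \text{ and }\ i=j-1+\delta&&\text{on an upper track,}\\
&i\ge0\ \text{ and }\ j=i+3+\delta&&\text{on a lower track.}
\end{aligned}
$$
It has nodes $w_0,\dots,w_j$, all of shape $U$. With $k=(t,p)$, the set $L_{w_h}$ consists of $M_k$, together with $N_k$ if $h\le i$, with $S$ if $h=0$, and with $B_0$ if $h=j$.

These trees are the derivations of a grammar that is computable from $\mathfrak M$. A symbol only needs to record the sort of node, a state, a parity, a track, an update, and a bounded distance to the ends of a path. We use separate symbols for spine nodes of each parity. The grammar relates the lengths of different paths in no way. That is left to (R3).

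**Lemma 11.** *In a weakly reduced realization, let $v_0,\dots,v_\ell$ be a reader with tags $N$ and $M$.*

1. *If some $N$-demand of length $h$ does not cover $E_{v_0}$, then $\ell\ge h+1$.*
2. *If some $M$-demand of length $h$ does not cover $E_{v_0}$, then $\ell\le h-1$.*

A source is a demand for both of its tags. The near tag constrains the reader beside it. The far tag is passed through the next spine node to the next reader. This makes the upper track an upper bound on the counter and the lower track a lower bound, which is enough to make both tests sound.

**Theorem 12.**

1. *If some derivation of $\mathcal G_{\mathfrak M}$ has a weakly reduced realization, then $\mathfrak M$ halts.*
2. *If $\mathfrak M$ halts, then some derivation of $\mathcal G_{\mathfrak M}$ has a reduced realization in which neither $E_{s_0}$ nor $E_{s_1}$ nor any branch of $E_{s_0}$ has the letter $G$. Each spine concept has the single letter $S$, and each concept at the first node of a reader or source has a letter other than $S$.*

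## 6 Undecidability

Write $\mathcal T_{\mathfrak M}$ for $\mathcal T_{\mathcal G_{\mathfrak M}}$. Theorems 9 and 12 show that if $\mathfrak M$ does not halt, then $\mathcal T_{\mathfrak M}$ and $\mathcal T_0$ entail the same $\mathcal{EL}$-CIs that contain no $F_q$. If $\mathfrak M$ halts, we obtain infinitely many new consequences, and no finite TBox captures them.

**Lemma 13.** *If $\mathfrak M$ halts, then $\mathcal T_{\mathfrak M}$ has no $(\Lambda\cup\{r\})$-approximation.*

Taking $\Upsilon=\emptyset$, this proves Theorem 6.

For Theorem 4 we have to hide the names $F_q$. Let $\Upsilon$ contain one role $u_q$ for each non-start symbol $q$. Let $\mathcal T$ be the $\mathcal{ALC}$-TBox obtained from $\mathcal T_{\mathfrak M}$ by replacing each $F_q$ with
$$H_q=\exists u_q.\forall u_q.V .$$

**Lemma 14.** *$\mathcal T$ and $\mathcal T_{\mathfrak M}$ entail the same $\mathcal{EL}$-CIs that contain no $F_q$.*

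*Proof of Theorem 4.* Suppose that $\mathfrak M$ does not halt, and let $\mathcal T$ entail an $\mathcal{EL}$-CI. The $F_q$ do not occur in $\mathcal T$ or $\mathcal T_0$, so after renaming we may assume that they do not occur in the CI. By Lemma 14, Theorem 9 and Theorem 12, the CI follows from $\mathcal T_0$. Since $\mathcal T_0\subseteq\mathcal T$, this gives Point 1. Point 2 follows from Lemmas 13 and 14, as $\Lambda\cup\{r\}\subseteq\mathsf{sig}(\mathcal T_0)$. ∎

## 7 Discussion

For the pair $\mathcal{ALC}$ and $\mathcal{EL}$, decidability ends between rewriting and approximation. Any terminating procedure that certifies optimality must therefore restrict its input or sometimes give no verdict. Bounding the role depth of the consequences to be preserved is one way to regain decidability.

Three questions remain. First, existence of approximations is $\Pi^0_1$-hard and lies in $\Sigma^0_2$, and we do not know its exact degree. Second, Haga et al. [2020] ask about existence already for $\mathcal{ELU}$-TBoxes with no hidden symbols. We do not settle that case, because our proof needs the names $F_q$ to be unavailable in consequences and uses negation to hide them. Third, our proof is specific to the target $\mathcal{EL}$, and Horn DLs with inverse roles or value restrictions need a separate treatment.

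## A Proofs for Section 4

**Proof of Theorem 9, Point 1.** Let $\mathcal T_{\mathcal G}\models C\sqsubseteq D$ and $\mathcal T_0\not\models C\sqsubseteq D$, where $C$ and $D$ contain no $F_q$. The root $\rho$ of $\mathcal I_C$ satisfies $C$ and not $D$.

Let $\mathcal I$ be a tree-shaped model of $\mathcal T_0$, let $x$ satisfy $A_0\sqcap A_1$, and let $X$ be a shape. We write $\mathcal I[x,X]$ for the result of attaching a copy of $\mathcal I_X$ to $x$ by an $r$-edge. This is again a tree-shaped model of $\mathcal T_0$, because (4) is the only CI of $\mathcal T_0$ with an existential restriction on the left.

Start from $\mathcal I_C$ and go through all pairs $(x,X)$ in a sequence of length $\omega$, including the pairs for elements added on the way. Attach $\mathcal I_X$ to $x$ whenever this leaves $D$ false at $\rho$. Let $\mathcal I$ be the union of the resulting chain. Truth of an $\mathcal{EL}$-concept has a finite witness and is preserved under extensions. Hence $\mathcal I$ is a tree-shaped model of $\mathcal T_0$ in which $\rho$ satisfies $C$ and not $D$, and:

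> $(*)$ if $x$ satisfies $A_0\sqcap A_1\sqcap\neg\exists r.X$ in $\mathcal I$, then $\rho$ satisfies $D$ in $\mathcal I[x,X]$.

Since $\mathcal T_{\mathcal G}\models C\sqsubseteq D$, Lemma 8 gives a derivation, with root $v_0$, and a match $v\mapsto x_v$ of it in $\mathcal I$. Put $\mathcal I_v=\mathcal I[x_v,X_v]$.

For a non-empty set $W$ of nodes, call a concept *$W$-critical at $x$* if it is false at $x$ in $\mathcal I$ and true at $x$ in $\mathcal I_v$ for every $v\in W$. By $(*)$, $D$ is $W$-critical at $\rho$ for the set $W$ of all nodes.

Let $E$ be $W$-critical at $x$. The interpretations $\mathcal I$ and $\mathcal I_v$ agree on the concept names at $x$, so $E$ has a conjunct $\exists s.E'$ that is false at $x$ in $\mathcal I$. They also agree on every subtree that does not contain $x_v$. For $v\in W$, only one successor of $x$ can therefore witness this conjunct in $\mathcal I_v$:

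- (a) If $x=x_v$, it is the root of the attached copy. Then $s=r$ and $X_v$ covers $E'$.
- (b) If $x_v$ lies strictly below $x$, it is the successor $y$ of $x$ on the path to $x_v$. Then $E'$ is $\{v\}$-critical at $y$.

Let $W_v$ be the set of nodes in the subtree of $v$. Applying (b) along the path from $\rho$ to $x_{v_0}$ yields a concept that is $W_{v_0}$-critical at $x_{v_0}$.

We now proceed down the derivation. Given a concept that is $W_v$-critical at $x_v$, choose its conjunct $\exists s.E'$ as above and put $E_v=E'$. By (a), $s=r$ and $X_v$ covers $E_v$. By (b), $E_v$ is $W_w$-critical at $x_w$ for every child $w$ of $v$, and we continue at $w$ with $E_v$. This gives (R1), and:

> $(**)$ no $r$-successor of $x_v$ satisfies $E_v$ in $\mathcal I$.

As $X_v$ covers $E_v$, the concept $E_v$ is $\bot$-free and uses only symbols from $\Lambda\cup\{r\}\cup\Upsilon$. By (1), its subconcepts $\exists u.H$ with $u\in\Upsilon$ hold everywhere in every model of $\mathcal T_0$. We delete them, which makes all $E_v$ plain and preserves everything shown so far.

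For $P\in L_v$, the element $x_v$ has an $r$-successor satisfying $U_P$. By $(**)$, $U_P$ does not cover $E_v$. By (U), $P$ is a letter of $E_v$. This gives (R2).

For (R3), let $w$ be a child of $v$, and let $K$ be a branch of $E_v$ that is not covered by $X_w$. In $\mathcal I_w$, the element $x_w$ satisfies $E_v$, so it has an $r$-successor $y$ satisfying $K$. This $y$ is not the root of the attached copy of $\mathcal I_{X_w}$. Hence $y$ satisfies $K$ already in $\mathcal I$. By $(**)$ for $w$, it does not satisfy $E_w$ there. So $K$ does not cover $E_w$. ∎

**Proof of Theorem 9, Point 2.** We show by induction from the leaves that
$$\mathcal T_{\mathcal G}\models C_v\sqsubseteq\exists r.E_v\sqcup F_{q_v}\qquad(v\ne v_0).$$
Let $x$ satisfy $C_v\sqcap\neg\exists r.E_v$ in a model of $\mathcal T_{\mathcal G}$. By (R2), $x$ does not satisfy $\exists r.X_v$. For each child $w$, it has an $r$-successor satisfying $E_v^{-w}\sqcap C_w$. This successor does not satisfy $E_v$, hence not $\exists r.E_w$, and so it is in $F_{q_w}$ by induction. Thus $x$ satisfies the body of the rule at $v$, and $x$ is in $F_{q_v}$. For $v=v_0$ and $x$ in $Z$, the same argument contradicts the CI of the start rule. This proves the entailment.

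We show the second claim by the same induction. A branch $U_P$ of $C_v$ does not cover $E_v$, by (U) and (R2). Consider a branch $E_v^{-w}\sqcap C_w$. In its canonical model, the $r$-successors of the root belong to

- the branches of $E_v$ other than $E_w$,
- the concepts generated by $E_v$, and
- the branches of $C_w$.

The first two groups do not cover $E_w$ by (R4), and the third does not by induction. So $E_v^{-w}\sqcap C_w$ does not cover $\exists r.E_w$, and hence does not cover $E_v$. ∎

## B Proofs for Section 5

**Proof of Lemma 10.** We use induction on $h$. Let $Y$ have kind $k=(t,p)$. Since $F$ covers the letters of $E$ but not $E$, there is a branch $K$ of $E$ such that $F$ does not cover $\exists r.K$.

By (2) or (3), $F$ covers $\exists r.U_k$. So $U_k$ does not cover $K$. As $E$ admits $Y$, the concept $\widehat Y$ covers $K$. By (U), $K$ has a tag of kind $k$ among its letters, and this tag must be $Y$. This proves Point 1. Also, $K$ admits $Y$, because $\widehat Y$ has no branches and generates only $U_k$ and $\widehat Y$.

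*Case $Y=N_k$.* Let $h\ge1$ and $F'=\pi(N_k,h-1,A_0\sqcap A_1)$. Since $F$ covers $\exists r.F'$, the concept $F'$ does not cover $K$.

If $K$ has the letter $G$, then it is a demand of every length by (4) and (5). Otherwise its letters are among $N_k,R_t,A_0,A_1$, all of which $F'$ covers. Apply the induction hypothesis to $K$ and $F'$. It gives a branch of $K$ with the letter $N_k$, so $K$ covers $A_0\sqcap A_1$ by (4). If $h\ge2$, it also gives a branch of $K$ that is a demand of length $h-2$. In both cases $K$ is a demand of length $h-1$.

*Case $Y=M_k$.* If $h=0$, then $F$ covers $\exists r.\widehat M_k$ by (6), and hence covers $\exists r.K$. This is a contradiction, so $h\ge1$. Thus $F$ covers $\exists r.F'$ for some $F'=\pi(M_k,h-1,B_\varepsilon)$, and $F'$ does not cover $K$.

If $K$ has the letter $B_0$ or $B_1$, then it is a demand of every length by (6). Otherwise its letters are among $M_k,R_t,A_0,A_1$, all of which $F'$ covers. By induction, $h-1\ge1$ and $K$ has a branch that is a demand of length $h-2$. So $K$ is a demand of length $h-1$. ∎

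**Proof of Lemma 11.** By (R2), the letters of each $E_{v_g}$ are among $R_t,A_0,A_1$. Each branch of $E_{v_g}$ is covered by $U_{\mathsf{Tags}(t)}$, $\widehat N$ or $\widehat M$. The tags $N$ and $M$ have different kinds, so by (U) the concept $E_{v_g}$ admits both. Moreover, $E_{v_\ell}$ has no branch with the letter $N$.

Let $Y\in\{N,M\}$, and suppose that a $Y$-demand of length $h'\ge1$ does not cover $E_{v_g}$, where $g<\ell$. By Lemma 10, $E_{v_g}$ has a branch $K$ that is a $Y$-demand of length $h'-1$. The shape of $v_{g+1}$ has no tag among its letters, so it does not cover $K$. By (R3), $K$ does not cover $E_{v_{g+1}}$.

For Point 1, assume $\ell\le h$. Repeating this step gives an $N$-demand of length $h-\ell$ that does not cover $E_{v_\ell}$. By Lemma 10, $E_{v_\ell}$ has a branch with the letter $N$, a contradiction.

For Point 2, Lemma 10 shows that the current demand has length at least $1$ at each $v_g$. The step can therefore be repeated up to $v_\ell$, and $h-\ell\ge1$. ∎

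**Proof of Theorem 12, Point 1.** Fix a weakly reduced realization and a track $t$. For $n<e$, let $\ell_n$ be the length of the reader of $t$ at $s_n$. Consider the source of $t$ at $s_n$, with parameters $i,j$ and kind $k=(t,n\bmod2)$. Let $F$ be the concept at its first node.

By (R1), (R2) and (3), $F$ has the letter $S$, is an $N_k$-demand of length $i$, and is an $M_k$-demand of length $j$. The shapes of reader and spine nodes have no tags among their letters, so they do not cover $F$. By (R3), $F$ covers neither $E_{s_{n+1}}$ nor the concept at the first node of the reader at $s_n$.

By (R2) and (U), $E_{s_{n+1}}$ has no letter other than $S$ and admits $\mathsf{far}(k)$. Lemma 10 therefore gives a branch $K$ of $E_{s_{n+1}}$ that is a $\mathsf{far}(k)$-demand. Its length is $i-1$ on an upper track and $j-1$ on a lower track.

Let $n+1<e$. By (R3), $K$ does not cover the concept at the first node of the reader at $s_{n+1}$. The tag $\mathsf{near}(k)$ is a tag of the reader at $s_n$, and $\mathsf{far}(k)$ is a tag of the reader at $s_{n+1}$. Lemma 11 now yields
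$$
\begin{aligned}
\text{upper track:}\quad&\ell_n\le j-1\ \text{ and }\ \ell_{n+1}\ge i=j-1+\delta,&&\text{so }\ell_{n+1}\ge\ell_n+\delta;\\
\text{lower track:}\quad&\ell_n\ge i+1\ \text{ and }\ \ell_{n+1}\le j-2=i+1+\delta,&&\text{so }\ell_{n+1}\le\ell_n+\delta.
\end{aligned}
$$

Fix a counter, and let $c_n$ be the sum of its updates in transitions $0,\dots,n-1$. At $s_0$ its lower reader has length $1$, and its upper reader has length at least $1$. By induction, for all $n<e$,
$$1\le\ell_n^{\mathrm{lower}}\le c_n+1\le\ell_n^{\mathrm{upper}}.$$
If transition $n$ tests $=0$, then $\ell_n^{\mathrm{upper}}=1$, and so $c_n=0$. If it tests $>0$, then $\ell_n^{\mathrm{lower}}\ge2$, and so $c_n>0$. The transitions on the spine thus form a halting run. ∎

**Proof of Theorem 12, Point 2.** Take a halting run with $e$ transitions. For a track $t$ and $n\le e$, let $\ell_n$ be one plus the value of its counter after $n$ transitions. Give the reader at $s_n$ length $\ell_n$. Give the source at $s_n$ the parameters
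$$(i,j)=(\ell_{n+1},\,\ell_n+1)\ \text{ on an upper track},\qquad (i,j)=(\ell_n-1,\,\ell_{n+1}+2)\ \text{ on a lower track}.$$
This is a derivation.

Each $E_v$ has the concepts of the children of $v$ as branches. Its letters and its *extra branches* are as follows, with subscripts of $A$ and $B$ read modulo 2.

- A source node $v$ has the letters $L_v$ and no extra branches.
- The spine node $s_n$ has the letter $S$. If $n\ge1$, it has one extra branch for each track $t$. With $Y=\mathsf{far}(t,(n-1)\bmod2)$, this branch is $\pi(Y,\ell_n,A_0)$ on an upper track and $\pi(Y,\ell_n+1,B_1)$ on a lower track.
- The node $v_g$ of a reader of length $\ell$ with tags $N,M$ has the letters $R_t,A_0,A_1$. If $g<\ell$, it has the extra branch $\pi(N,\ell-1-g,A_{g+1})$. For every $g\le\ell$, it has the extra branch $\pi(M,\ell-g,B_{g+1})$ on an upper track and $\pi(M,\ell-g,B_g)$ on a lower track.

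The assertions about letters and (R1) are immediate. Condition (R2) follows from (U) and the fact that $\widehat Y$ covers every extra branch with tag $Y$.

For (R4) we use an observation. Let $F$ be an extra branch or the concept at the first node of a source, with tags of kind $k$. Then $F$ is a path. In $\mathcal I_F$, an element of this path has no $r$-successors other than the next element, the root of $\mathcal I_{U_k}$, and, at the last element only, possibly the root of $\mathcal I_{\widehat M_k}$. Hence $F$ does not cover $\exists r.\pi(Y,h,P)$ in either of the following cases:

- (i) $Y=N_k$, and the path has no element at depth $h+1$ that satisfies $N_k\sqcap P$;
- (ii) $Y=M_k$, and the path ends at depth $h+1$ in an element that does not satisfy $P$.

We check (R4) according to the parent node.

*Source nodes.* A source node with a child has no other branch and generates only $U_k$. The child has the letter $M_k$, so $U_k$ does not cover it.

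*Reader nodes.* These generate nothing. Let $g<\ell$. By (ii), the extra $M$-branch of $E_{v_g}$ does not cover $E_{v_{g+1}}$, since the extra $M$-branch of $E_{v_{g+1}}$ is one step shorter and ends in the other $B$-letter. If $g+1<\ell$, the same argument with (i) applies to the extra $N$-branch. If $g+1=\ell$, that branch is $N\sqcap A_\ell$, which does not cover the letter $A_{\ell+1}$ of $E_{v_\ell}$.

*Spine nodes.* These also generate nothing. Let $n<e$ and consider the children of $s_n$.

- The first node of a source has the tag $M_k$ of its kind, which no other branch of $E_{s_n}$ has.
- The concept $E_{s_{n+1}}$ has the letter $S$, so among the other branches only the sources could cover it. On an upper track it has the branch $\pi(N_k,\ell_{n+1},A_0)$ and $i=\ell_{n+1}$, so (i) applies. On a lower track it has the branch $\pi(M_k,\ell_{n+1}+1,B_1)$, while the source ends at depth $\ell_{n+1}+2$ with $B_0$, so (ii) applies.
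- The first node of the reader of $t$ has the letter $R_t$. So only the source of $t$ and the extra branch for $t$ could cover it. With $\ell=\ell_n$, the table gives in each case a branch of the reader to which (i) or (ii) applies.

| Track | Competing branch of $E_{s_n}$ | Branch of the reader | Case |
|---|---|---|---|
| upper | source with $j=\ell+1$ | $\pi(M,\ell,B_1)$ | (ii) |
| upper | $\pi(N,\ell,A_0)$ | $\pi(N,\ell-1,A_1)$ | (i) |
| lower | source with $i=\ell-1$ | $\pi(N,\ell-1,A_1)$ | (i) |
| lower | $\pi(M,\ell+1,B_1)$ | $\pi(M,\ell,B_0)$ | (ii) |

Thus the realization is reduced. ∎

## C Proofs for Section 6

**Proof of Lemma 13.** Take the realization from Point 2 of Theorem 12. For $m\ge1$ let
$$K_m=G\sqcap\underbrace{\exists r.\cdots\exists r.}_{m}\top,\qquad E^m=E_{s_0}\sqcap\exists r.K_m .$$
Replacing $E_{s_0}$ with $E^m$ gives another reduced realization. Indeed, $X^{\mathrm{sp}}_0$ covers $\exists r.K_m$ by (U), and $K_m$ covers the concept of no child of $s_0$. Let $C^m$ be the concept $Z\sqcap C_{s_0}$ for this realization. By Theorem 9,
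$$\mathcal T_{\mathfrak M}\models C^m\sqsubseteq\exists r.E^m .$$

In the models used below, apart from the root of $\mathcal I_{C^m}$, only roots of models $\mathcal I_{U_\Theta}$ satisfy $Z$. Such an element satisfies $V$, and hence $\exists r.X$ for every shape $X$. No match can have its root there.

*Claim 1. $\mathcal T_{\mathfrak M}\not\models K\sqsubseteq E^m$ for every branch $K$ of $C^m$.*

By Theorem 9, the root of $\mathcal I_K$ does not satisfy $E^m$. By the preceding remark and Lemma 8, $\mathcal I_K$ expands to a model of $\mathcal T_{\mathfrak M}$.

*Claim 2. $\mathcal T_{\mathfrak M}\not\models C^m\sqsubseteq\exists r.E^{m'}$ for $m'>m$.*

Obtain $\mathcal J$ from $\mathcal I_{C^m}$ by attaching a copy of $\mathcal I_{X^{\mathrm{sp}}_1}$ to each $r$-successor of the root. This is a model of $\mathcal T_0$. The root of every derivation has a child of shape $X^{\mathrm{sp}}_1$, and this child cannot be matched to an $r$-successor of the root of $\mathcal J$. By Lemma 8, $\mathcal J$ expands to a model of $\mathcal T_{\mathfrak M}$.

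The $r$-successors of the root of $\mathcal J$ are the elements $y_w$ that belong to the branches $(E^m)^{-w}\sqcap C_w$, for the children $w$ of $s_0$. We show that none of them satisfies $E^{m'}$.

Let $w$ be the first node of a reader or source. As in the proof of Theorem 9, no old $r$-successor of $y_w$ satisfies $E_w$. Neither does the new one, which satisfies no concept name other than $S$.

Now let $w=s_1$. The only $r$-successor of $y_w$ that satisfies $G$ is the root of $\mathcal I_{K_m}$, and it has no outgoing $r$-path of length $m'$. So $y_w$ does not satisfy $\exists r.K_{m'}$. This proves Claim 2.

Suppose that $\mathcal O$ is a $(\Lambda\cup\{r\})$-approximation of $\mathcal T_{\mathfrak M}$. The entailment above and both claims then hold for $\mathcal O$ as well. By Claim 2, each $C^m$ is satisfiable w.r.t. $\mathcal O$. By Lemma 1 and Claim 1, for each $m$ there is a subconcept $H^m$ of $\mathcal O$ with
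$$\mathcal O\models C^m\sqsubseteq\exists r.H^m\qquad\text{and}\qquad\mathcal O\models H^m\sqsubseteq E^m .$$
Since $\mathcal O$ is finite, $H^m=H^{m'}$ for some $m<m'$. Then $\mathcal O\models C^m\sqsubseteq\exists r.E^{m'}$, contradicting Claim 2. ∎

**Proof of Lemma 14.** Every model of $\mathcal T$ becomes a model of $\mathcal T_{\mathfrak M}$ when $F_q$ is interpreted as $H_q$. This gives one direction.

Conversely, let $\mathcal I$ be a model of $\mathcal T_{\mathfrak M}$. Extend it to $\mathcal J$ by new elements $\omega$, $z$, and $z_q$ for each non-start symbol $q$. The element $\omega$ satisfies all names in $\Lambda$ and has an $r$-loop. The other new elements satisfy no concept name and have no $r$-successor. For each $q$, add $u_q$-edges

- from every new element to $\omega$;
- from every element of $\mathcal J$ except $z_q$ to $z$;
- from every element of $F_q^{\mathcal I}$ to $z_q$.

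Then $z_q$ is the only element that satisfies $\forall u_q.V$, and so $H_q^{\mathcal J}=F_q^{\mathcal I}$. It follows that all CIs of $\mathcal T$ hold at the old elements.

The new elements satisfy the CIs of $\mathcal T_0$. The rule bodies are false at $z$ and at each $z_q$, and $\omega$ satisfies $\exists r.X$ for every shape $X$. Hence $\mathcal J$ is a model of $\mathcal T$.

Finally, relate each old element to itself and each new element to every element of $U^{\mathcal I}$. By (1), this relation is a simulation from $\mathcal J$ to $\mathcal I$. So every $\mathcal{EL}$-concept that is true at an old element in $\mathcal J$ is true there in $\mathcal I$. The converse holds because $\mathcal J$ extends $\mathcal I$. Thus any $\mathcal{EL}$-CI refuted in $\mathcal I$ is refuted in $\mathcal J$. ∎
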